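\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\setlist[enumerate]{label=\textup{(\alph*)}}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Cy}{\mathrm{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\dlog}{\operatorname{dlog}}

\newtheorem{theorem}{Theorem}[section]
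\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{On the Kodaira dimension of subalgebras of central simple algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma_1\subseteq\Sigma_2$ be central simple algebras, of degrees $n$ and $nm$, whose centres $\KK\subseteq\FF$ are function fields over an algebraically closed field of characteristic zero. Grieve and Ingalls proved that $\kappa(\Sigma_1)\leq\kappa(\Sigma_2)$ when $\FF/\KK$ is Galois, its degree is prime to the index of $\Sigma_1$, and the embedding is effective. For an arbitrary finite extension $\FF/\KK$, with monodromy group $\G$, and an arbitrary embedding, we show that $\kappa(\Sigma_1^{\otimes r})\leq\kappa(\Sigma_2)$ whenever $\gcd(n,m\exp\G)$ divides $r$. This is optimal for every $n$, $m$ and $\G$: for each other value of $r$ we construct division algebras with $\Sigma_1^{\otimes r}$ of general type and $\kappa(\Sigma_2)$ negative. We answer the questions of Grieve and Ingalls about the Galois and effectivity hypotheses in the negative, by examples of the least possible dimension. Finally, we treat transcendental extensions of centres whose generic fibre has a good minimal model. There the inequality strengthens to a subadditivity formula of Iitaka type.
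\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\KK$ be the function field of a $d$-dimensional variety over an algebraically closed field $\kk$ of characteristic zero. A central simple $\KK$-algebra $\Sigma$, with Brauer class $\alpha$, has a ramification index $e_P(\alpha)$ along each prime divisor $P$ of a normal proper model $X$ of $\KK$. Put
$$
\Delta_\alpha:=\sum_P\left(1-\frac{1}{e_P(\alpha)}\right)P .
$$
The divisor $\K_X+\Delta_\alpha$ serves as the canonical divisor of a maximal order in $\Sigma$, and it underlies the minimal model program for orders \cite{CI}, \cite{Cetal}. Grieve and Ingalls \cite{GI} showed that its Iitaka dimension is the same on all b-canonical models. This number is the \emph{Kodaira dimension} $\kappa(\Sigma)=\kappa(\alpha)$. It lies in $\{-1,0,\dots,d\}$, and $\Sigma$ is of \emph{general type} if it equals $d$.

The Kodaira dimension of a function field cannot drop in a finite extension. The analogous problem for division algebras was raised in \cite[Question 2]{BIR}. Let $\Sigma_1\subseteq\Sigma_2$ be central simple algebras with centres $\KK\subseteq\FF$. The main theorem of Grieve and Ingalls \cite[Theorem 1.8]{GI} gives
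\begin{equation}\label{eq:mono}
\kappa(\Sigma_1)\leq\kappa(\Sigma_2)
\end{equation}
under three hypotheses: $\FF/\KK$ is finite Galois; $[\FF:\KK]$ is prime to the index of $\Sigma_1$; and the embedding is effective, which means that $\FF\otimes_\KK\Sigma_1$ is nowhere more ramified than $\Sigma_2$. They ask whether the first or the third hypothesis can be omitted \cite[Questions 1.10 and 1.11]{GI}.

In this article we prove an inequality that needs none of the three hypotheses, and we determine its exact range. It is stated in terms of the following notions.

\begin{defn}\label{defn:effective}
The \emph{monodromy group} $\G$ of a finite extension $\FF/\KK$ is the Galois group of its normal closure, viewed as a transitive permutation group of degree $[\FF:\KK]$. We write $\exp\G$ for its exponent. An embedding $\Sigma_1\subseteq\Sigma_2$ with centres $\KK\subseteq\FF$ is \emph{$m$-effective}, for a positive integer $m$, if
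$$e_w(\FF\otimes_\KK\Sigma_1^{\otimes m})\leq e_w(\Sigma_2)$$
at every divisorial place $w$ of $\FF$.
\end{defn}

The effective embeddings of \cite{GI} are the $1$-effective ones. \emph{Every} embedding is $m$-effective for $m=\deg\Sigma_2/\deg\Sigma_1$, and also for $m$ equal to the period of the centralizer of $\Sigma_1$ (Lemma \ref{lem:centralizer}).

\begin{theorem}\label{thm:inequality}
Let $\Sigma_1\subseteq\Sigma_2$ be an $m$-effective embedding of central simple algebras whose centres form a finite extension $\FF/\KK$ with monodromy group $\G$. Then
$$\kappa\big(\Sigma_1^{\otimes m\exp\G}\big)\leq\kappa(\Sigma_2).$$
In particular, \eqref{eq:mono} holds if the index of $\Sigma_1$ is prime to $m|\G|$.
\end{theorem}

For $m=1$ and $\FF/\KK$ Galois, the last assertion is \cite[Theorem 1.8]{GI}. Our main result says that no smaller tensor power will do, for any degrees and any monodromy group, even among division algebras. By an embedding \emph{of type $(n,m,\G)$} we mean an embedding $\Sigma_1\subseteq\Sigma_2$ of division algebras, of degrees $n$ and $nm$, whose centres form a finite extension $\FF/\KK$ with monodromy group $\G$.

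\begin{theorem}\label{thm:optimal}
Let $n$, $m$ and $r$ be positive integers and let $\G$ be a transitive permutation group of degree $\ell$. The following are equivalent.
\begin{enumerate}
\item Every embedding of type $(n,m,\G)$ satisfies $\kappa(\Sigma_1^{\otimes r})\leq\kappa(\Sigma_2)$.
\item The integer $\gcd(n,m\exp\G)$ divides $r$.
\end{enumerate}
In particular, \eqref{eq:mono} holds for all embeddings of type $(n,m,\G)$ if and only if $\gcd(n,m|\G|)=1$.

Suppose that \textup{(b)} fails. Then for every $d\geq\ell+3$ there is an embedding of type $(n,m,\G)$ with $\KK\simeq\kk(\PP^d)$ and
$$\kappa(\Sigma_1^{\otimes r})=d,\qquad \kappa(\Sigma_2)=-1 .$$
If $\G$ is regular, so that $\FF/\KK$ is Galois, then such examples exist in every dimension in which the type occurs at all: for all $d\geq3$, and for $d=2$ when $\gcd(n,m)=1$.
\end{theorem}

Thus both questions of Grieve and Ingalls have negative answers. The next statement gives the least dimensions in which this happens.

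\begin{theorem}\label{thm:questions}
Let $n\geq2$. In each of the following situations there are division algebras $\Sigma_1\subseteq\Sigma_2$, with centres $\KK\subseteq\FF$ of transcendence degree $d$, such that $\deg\Sigma_1=n$, $\kappa(\Sigma_1)=d$ and $\kappa(\Sigma_2)=-1$.
\begin{enumerate}
\item The dimension $d\geq2$ is arbitrary, $[\FF:\KK]$ is prime to $n$, and $\Sigma_2=\FF\otimes_\KK\Sigma_1$.
\item The dimension $d\geq3$ is arbitrary and $\FF=\KK$.
\end{enumerate}
\end{theorem}

Only the Galois hypothesis fails in (a), and only effectivity fails in (b). The smallest case of (a) can be checked by hand.

\begin{example}\label{ex:cubic}
Let $\KK=\kk(a,b)$, let $p(T)=T^3+aT+b$, and consider the quaternion algebra
$$\Sigma_1=\big(4a^3+27b^2,\ p(1)p(2)\cdots p(7)\big).$$
If $p(x)=0$, then $4a^3+27b^2=(3x^2+4a)(3x^2+a)^2$. Taking $x=i$ shows that $\Sigma_1$ ramifies along each of the seven lines $p(i)=0$ in $\PP^2$. No three of them meet, since no three of the numbers $1,\dots,7$ sum to zero. As $7/2>3$, Lemma \ref{lem:bounds}(b) gives $\kappa(\Sigma_1)=2$.

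Now let $\FF=\KK(x)$ be the cubic extension generated by a root of $p$, and put $y=-(3x^2+4a)$. Then $\FF=\kk(x,y)$ and $4p(i)=(i-x)\big((2i+x)^2-y\big)$. The last factor is a norm from $\FF(\sqrt y)$, so
$$\Sigma_2:=\FF\otimes_\KK\Sigma_1\simeq\big(y,\ (x-1)(x-2)\cdots(x-7)\big).$$
This algebra ramifies along $y=0$, so it is a division algebra. Lemma \ref{lem:bounds}(c), applied to the variable $y$, gives $\kappa(\Sigma_2)=-1$.
\end{example}

The inequality \eqref{eq:mono} also fails when the larger algebra, or the extension of centres, is prescribed in advance.

\begin{theorem}\label{thm:prescribed}
Let $\FF$ have transcendence degree $d\geq2$.
\begin{enumerate}
\item Every cyclic division algebra of degree $n\geq2$ with centre $\FF$ contains a division algebra of degree $n$ and of general type, whose centre is a subfield of $\FF$ isomorphic to $\kk(\PP^d)$.
\item Let $\FF/\KK$ be finite. Then $\kappa(\alpha)\leq\kappa(\alpha_\FF)$ for all $\alpha\in\Br(\KK)$ if and only if $\FF=\KK$ or $\FF$ is of general type.
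\end{enumerate}
\end{theorem}

For instance, the division algebra of a quantum plane at a root of unity $q\neq1$ has Kodaira dimension $-1$ but contains division algebras of general type, of the same degree and transcendence degree.

Finally, we allow $\FF/\KK$ to be transcendental. Let $\KK'$ be the algebraic closure of $\KK$ in $\FF$. The \emph{geometric generic fibre} of $\FF/\KK$ is a smooth projective $\KK'$-variety with function field $\FF$, with scalars extended to an algebraic closure of $\KK'$. Let $\kappa(\FF/\KK)$ be its Kodaira dimension. The embedding $\Sigma\subseteq\Sigma(x)$ shows that some condition on this fibre is needed.

\begin{theorem}\label{thm:iitaka}
Assume that the geometric generic fibre of $\FF/\KK$ has a good minimal model, and let $\G$ be the monodromy group of $\KK'/\KK$. There is a positive integer $\epsilon$, depending only on $\FF/\KK'$, with the following property. If $\Sigma_1\subseteq\Sigma_2$ is an $m$-effective embedding with centres $\KK\subseteq\FF$, if $r=\epsilon m\exp\G$, and if $\kappa(\Sigma_1^{\otimes r})\geq0$, then
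$$\kappa(\Sigma_1^{\otimes r})+\kappa(\FF/\KK)\leq\kappa(\Sigma_2).$$
If $\kappa(\KK')\geq0$, and in particular if $\kappa(\KK)\geq0$, then one may take $\epsilon=1$.
\end{theorem}

The last assertion places no condition on the degenerate fibres, although their components may split the ramification of $\Sigma_1$. It fails for $\KK=\kk(\PP^2)$, by Example \ref{ex:uniruled}. The good minimal model hypothesis implies that $\kappa(\FF/\KK)\geq0$. The converse is classical for fibres of dimension at most three. It is announced in all dimensions in the preprints \cite[Theorem 11.1]{OAI} and \cite[Theorem 1.1]{HJL}, which our proofs do not use.

Two numerical points are left open. We do not determine the least dimension of an example in Theorem \ref{thm:optimal} for each non-regular $\G$, nor the least $\epsilon$ in Theorem \ref{thm:iitaka} when $\kappa(\KK')=-1$.

Let us indicate the methods and their sources. In \S\ref{sec:forms} we describe $\kappa(\alpha)$ by pluricanonical forms with a pole condition at every divisorial place. This takes the place of the equivariant b-terminal resolutions of \cite{GI}, and Theorem \ref{thm:inequality} follows quickly in \S\ref{sec:finite}. The examples of \S\ref{sec:examples} come from multiplying the parameter of a cyclic algebra by a general norm. The idea of producing split Brauer classes from elements of a Galois group that act without fixed points goes back to Fein, Kantor and Schacher \cite{FKS}. Cancellation of ramification in a tensor product, at a single place, was observed in \cite[\S4.2]{GI}. We have to make the cancelled ramification big, and to confine whatever survives to the fibres of a ruling. In \S\ref{sec:iitaka} we use a theorem of Kawamata \cite{Ka}, which contains the commutative case of Theorem \ref{thm:iitaka}, together with the toroidal models of Abramovich and Karu \cite{AK}.

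\subsection{Notations and conventions}
Fields and algebras contain $\kk$, and embeddings are unital and $\kk$-linear. Apart from completions and algebraic closures, fields are finitely generated over $\kk$. Algebras are finite dimensional over their centres. Brauer groups are written additively, and $\alpha_\FF$ is the image of $\alpha$ in $\Br(\FF)$. Characters take values in $\QQ/\ZZ$, and $\Cy_n:=\frac1n\ZZ/\ZZ$. Geometric results that are published over $\mathbb C$ are used over $\kk$ by the Lefschetz principle. The numbering in \cite{GI} is that of its latest arXiv version.

\section{Places, pluricanonical forms and Kodaira dimensions of Brauer classes}\label{sec:forms}

\subsection{Places and ramification}
A \emph{place} $v$ of $\KK$ is the normalized valuation of a prime divisor on some normal model. Its residue field is denoted by $\kk(v)$. Let $\KK\subseteq\FF$ and let $w$ be a place of $\FF$. Either $w$ is trivial on $\KK$, and we call it \emph{horizontal}, or $w|_\KK=e(w/v)\,v$ for a place $v$ of $\KK$. In the second case $w$ is \emph{vertical} and lies \emph{over} $v$, and there is a restriction map
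$$\res_{w/v}\colon\HH^1(\kk(v),\QQ/\ZZ)\to\HH^1(\kk(w),\QQ/\ZZ).$$

The ramification index $e_v(\alpha)$ is the order of the residue $\partial_v\alpha\in\HH^1(\kk(v),\QQ/\ZZ)$. The class $\alpha_\FF$ is unramified at horizontal places. For $w$ over $v$ we have \cite[Theorem 10.4]{Sa}
\begin{equation}\label{eq:residue}
\partial_w(\alpha_\FF)=e(w/v)\res_{w/v}(\partial_v\alpha).
\end{equation}

For a character $\chi\in\HH^1(\KK,\QQ/\ZZ)$ of order $n$ and $z\in\KK^\times$, we write $(\chi,z)$ both for the cyclic algebra of degree $n$ and for its class. The class is bilinear in $\chi$ and $z$. It vanishes if $z$ is a norm from a finite extension that splits $\chi$. If $\chi$ is unramified at $v$, with reduction $\bar\chi$, then $\partial_v(\chi,z)=\pm v(z)\bar\chi$.

\subsection{Pluricanonical forms}
Let $d=\trdeg\KK$ and put $\Omega(\KK)_j:=(\bigwedge^d\Omega_{\KK/\kk})^{\otimes j}$. For $j\geq1$ and $\theta\in\Omega(\KK)_j$, define
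$$a_v(\theta):=1+\ord_v(\theta)/j,$$
with $a_v(0)=\infty$. If $\FF/\KK$ is finite and $w$ lies over $v$, then the Riemann-Hurwitz formula reads
\begin{equation}\label{eq:RH}
a_w(\theta)=e(w/v)\,a_v(\theta).
\end{equation}
Let $B$ be a $\QQ$-divisor on a normal model $X$ with $j(\K_X+B)$ Cartier, and let $v$ have a centre on $X$. Denote by $A_{X,B}(v)$ the log discrepancy of $v$. If $\theta$ is a section of $j(\K_X+B)$ with divisor of zeros $Z$, then
\begin{equation}\label{eq:discrepancy}
a_v(\theta)=A_{X,B}(v)+v(Z)/j\geq A_{X,B}(v).
\end{equation}

\begin{defn}
The \emph{canonical ring} of $\alpha\in\Br(\KK)$ is the graded domain
$$R(\alpha):=\kk\oplus\bigoplus_{j\geq1}\big\{\theta\in\Omega(\KK)_j : a_v(\theta)\geq1/e_v(\alpha)\text{ for all places }v\big\}.$$
\end{defn}

By a \emph{ratio} of a graded domain we mean a quotient of two nonzero homogeneous elements of the same degree.

\begin{lemma}\label{lem:ring}
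If $R(\alpha)=\kk$, then $\kappa(\alpha)=-1$. Otherwise $\kappa(\alpha)$ is the transcendence degree of the field of ratios of $R(\alpha)$. In particular, $\kappa(\KK)\leq\kappa(r\alpha)\leq\kappa(\alpha)$ for every integer $r$.
\end{lemma}

\begin{proof}
By definition \cite[\S3]{GI}, $\kappa(\alpha)=\kappa(X,\K_X+\Delta_\alpha)$ for a b-canonical model $X$. This is a normal proper model on which $\K_X+\Delta_\alpha$ is $\QQ$-Cartier and $A_{X,\Delta_\alpha}(v)\geq1/e_v(\alpha)$ for all $v$. Let $j(\K_X+\Delta_\alpha)$ be Cartier. Its sections are the forms that satisfy the inequality defining $R(\alpha)_j$ at the prime divisors of $X$. By \eqref{eq:discrepancy}, they satisfy it at all places. Thus $R(\alpha)$ and the section ring of $\K_X+\Delta_\alpha$ have a common Veronese subring. The last assertion follows from $1\leq e_v(r\alpha)\leq e_v(\alpha)$.
\end{proof}

The following lemma allows us to estimate $\kappa(\alpha)$ without finding a b-canonical model.

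\begin{lemma}\label{lem:bounds}
Let $\alpha\in\Br(\KK)$ and let $X$ be a smooth projective model of $\KK$.
\begin{enumerate}
\item We have $\kappa(\alpha)\leq\kappa(X,\K_X+\Delta_\alpha)$.
\item Let $B$ be a $\QQ$-divisor with $0\leq B\leq\Delta_\alpha$ and $\mult_xB\leq1$ for all $x\in X$. Then $A_{X,B}(v)\geq1$ for every place $v$ that is not a component of $B$, and $\kappa(\alpha)\geq\kappa(X,\K_X+B)$.
\item Suppose that $\KK=\LL(x)$, with $x$ transcendental over $\LL$, and that $\alpha$ is unramified at the closed points of $\PP^1_\LL\smallsetminus\{0,\infty\}$. Then $\kappa(\alpha)=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from Lemma \ref{lem:ring}.

For (b), an exceptional place is reached by blowing up its successive centres finitely many times \cite[Lemma 2.45]{KM}. Work near the generic point of its centre $Z$, which has codimension $c\geq2$. The blow-up of $Z$ has discrepancy $c-1-\mult_ZB\geq0$. Over the generic point of $Z$, the strict transform of $B$ has multiplicity at most $\mult_ZB\leq1$ everywhere. Induction gives the first claim. By \eqref{eq:discrepancy}, the sections of $j(\K_X+B)$ then lie in $R(\alpha)$ whenever $jB$ is integral.

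For (c), write an element of $R(\alpha)_j$, $j\geq1$, as $h\,(\theta_0\wedge\dlog x)^{j}$ with $0\neq\theta_0\in\Omega(\LL)_1$ and $h\in\LL(x)$. The defining inequalities say that $h$ has no pole on $\PP^1_\LL$ and vanishes at $0$ and $\infty$. So $h=0$.
\end{proof}

\section{Finite extensions of centres and a Riemann-Hurwitz inequality}\label{sec:finite}

As in \cite{GI}, we factor an embedding as $\Sigma_1\subseteq\FF\otimes_\KK\Sigma_1\subseteq\Sigma_2$ and treat the two steps separately. We write $\alpha$ and $\beta$ for the classes of $\Sigma_1$ and $\Sigma_2$.

\begin{lemma}\label{lem:centralizer}
Let $\Sigma_1\subseteq\Sigma_2$ have centres $\KK\subseteq\FF$, and let $\Sigma_3$ be the centralizer of $\Sigma_1$ in $\Sigma_2$. The embedding is $m$-effective for every multiple $m$ of the period of $\Sigma_3$, and in particular for $m=\deg\Sigma_2/\deg\Sigma_1$.
\end{lemma}

\begin{proof}
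The simple algebra $\FF\otimes_\KK\Sigma_1$ embeds in $\Sigma_2$. By the centralizer theorem, $\Sigma_3$ is central simple over $\FF$ and $\Sigma_2\simeq(\FF\otimes_\KK\Sigma_1)\otimes_\FF\Sigma_3$. Hence $m\alpha_\FF=m\beta$, and $e_w(m\beta)\leq e_w(\beta)$ for all $w$. The period of $\Sigma_3$ divides its degree, which is $\deg\Sigma_2/\deg\Sigma_1$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\KK\subseteq\FF$, let $w$ lie over $v$, and let $\epsilon$ be a positive integer that annihilates the kernel of $\res_{w/v}$. Then
$$e_v(\epsilon\alpha)\leq e(w/v)\,e_w(\alpha_\FF)\qquad\text{for all }\alpha\in\Br(\KK).$$
\end{lemma}

\begin{proof}
By \eqref{eq:residue}, the character $e(w/v)e_w(\alpha_\FF)\partial_v\alpha$ lies in the kernel of $\res_{w/v}$. So $e(w/v)e_w(\alpha_\FF)$ annihilates $\partial_v(\epsilon\alpha)$.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $\FF/\KK$ be finite with monodromy group $\G$. For every $\alpha\in\Br(\KK)$, pullback of forms gives an inclusion $R\big((\exp\G)\alpha\big)\subseteq R(\alpha_\FF)$.
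\end{proposition}

\begin{proof}
Let $w$ lie over $v$, and extend $w$ to a place $u$ of the normal closure. Then $\kk(u)/\kk(v)$ is Galois, and its group is a subquotient of $\G$. An element of the kernel of $\res_{w/v}$ is a character of this group, so it is annihilated by $\epsilon:=\exp\G$. For homogeneous $\theta\in R(\epsilon\alpha)$ of positive degree, \eqref{eq:RH} and Lemma \ref{lem:local} give
$$a_w(\theta)=e(w/v)a_v(\theta)\geq\frac{e(w/v)}{e_v(\epsilon\alpha)}\geq\frac1{e_w(\alpha_\FF)}.$$
Thus $\theta\in R(\alpha_\FF)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inequality}]
Put $r=m\exp\G$. By Proposition \ref{prop:finite} and $m$-effectivity,
$$R(r\alpha)\subseteq R(m\alpha_\FF)\subseteq R(\beta).$$
Now apply Lemma \ref{lem:ring}. If the index of $\alpha$ is prime to $m|\G|$, then $r$ is prime to the order of $\alpha$ and $R(r\alpha)=R(\alpha)$.
\end{proof}

\begin{remark}
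In \cite[\S4]{GI} the main theorem is also stated with coprimality replaced by \emph{weak ramification} \cite[Definition 1.13]{GI}. That condition asks nothing of $e_w(\alpha_\FF)$ when $e(w/v)>1$. It has to be strengthened, for instance to $e_v(\alpha)\leq e(w/v)e_w(\alpha_\FF)$ at all places, which suffices by the proof of Proposition \ref{prop:finite}.

Indeed, let $C'\to C$ be an \'etale cyclic triple cover of a genus two curve, with character $\chi$. Let $f\in\kk(x)$ have degree two with simple zeros and poles, and put $\alpha=(\chi,f)$ on $C\times\PP^1$. Then $\kappa(\alpha)=2$ by Lemma \ref{lem:bounds}(b). The Galois extension $\FF=\kk(C')(x,\sqrt f)$ is branched along all four ramification curves of $\alpha$, so weak ramification holds. But $\alpha_\FF=0$ and $\kappa(\FF)=1$. This does not affect \cite[Theorem 1.8]{GI}.
\end{remark}

\section{Norms, cyclic algebras and subalgebras of general type}\label{sec:examples}

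In this section we prove Theorems \ref{thm:optimal}, \ref{thm:questions} and \ref{thm:prescribed}. Throughout, $\MM/\KK$ is a finite Galois extension with group $\Gamma$, and $d=\trdeg\KK$. We fix $\tau\in\Gamma$ and let $\EE=\MM^\tau$ be its fixed field.

\subsection{Brauer classes of general type}
We first show that a general norm from $\EE$ creates a great deal of ramification. For our application it is essential that the element whose norm is taken can be confined to a subfield.

\begin{proposition}\label{prop:twist}
Let $\chi$ be a character of $\Gamma$ with $\chi(\tau)\neq0$, and let $\alpha_0\in\Br(\KK)$. Let $\EE_0\subseteq\EE$ be a subfield such that:
\begin{enumerate}
\item $\KK\EE_0=\EE$;
\item $\trdeg\EE_0\geq2$; and
\item the $\Gamma$-conjugates of $\EE_0$ generate a field of transcendence degree $d$.
\end{enumerate}
Then there exists $g\in\EE_0^\times$ with
$$\kappa\big(\alpha_0+(\chi,\N_{\EE/\KK}g)\big)=d .$$
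Given a valuation $\nu$ of $\MM$ that is trivial on $\kk$, we may also arrange that $\nu(g)=0$.
\end{proposition}

\begin{proof}
Choose a finite dimensional $\kk$-subspace $V\subseteq\EE_0$ that contains $1$ and generates the field $\EE_0$. For a smooth projective model $X$ of $\KK$, let $\pi\colon Y\to X$ and $Z\to X$ be the normalizations in $\EE$ and $\MM$. We choose $X$ so that the map $\phi$ from $Y$ to projective space defined by $V$ is a morphism. To do so, take a normal projective $\Gamma$-equivariant model of $\MM$ on which $\phi$ is a morphism, and let $X$ be a resolution of its quotient by $\Gamma$.

For $0\neq h\in V$, let $H_h\subseteq Y$ be the pullback of the corresponding hyperplane, and let $\widetilde H_h$ be its pullback to $Z$. The divisors $P_h:=\pi_*H_h$ are linearly equivalent, and
$$\operatorname{div}\N_{\EE/\KK}(h/h')=P_h-P_{h'} .$$
We claim that a general $h$ has the following four properties.

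(i) \emph{The divisor $P_h$ avoids any prescribed finite set of points.} This holds because $\pi$ is finite and $\phi$ is a morphism.

(ii) \emph{The divisors $\widetilde H_h$, $H_h$ and $P_h$ are prime.} For the first two this is Bertini's theorem, which applies by (b). By (a), there is a dense open $U\subseteq X$ such that $\phi$ is injective on each fibre of $\pi$ over $U$. The pairs of distinct points in such a fibre form a variety of dimension at most $d$, and each pair imposes two independent conditions on $h$. For general $h$, the pairs contained in $H_h$ therefore form a set of dimension at most $d-2$. Hence $\pi$ maps $H_h$ birationally onto its image.

(iii) \emph{The character $\chi$ is unramified along $P_h$, and its reduction is nonzero.} By (i), $P_h$ is not in the branch locus of $Z\to X$. The prime divisor $\widetilde H_h$ is $\tau$-stable, so its decomposition group contains $\tau$. The reduction of $\chi$ is its restriction to this group.

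(iv) \emph{The divisor $P_h$ is big.} Its pullback to $Z$ is the sum of the translates $\sigma\widetilde H_h$, for $\sigma\in\Gamma/\langle\tau\rangle$. This is the pullback of an ample divisor under the product of the conjugates of $\phi$. That morphism is generically finite onto its image, by (c).

Now choose general elements $h_1,\dots,h_{2N}\in V$ one after another, and put $P_i=P_{h_i}$. By (i), we may assume that the $P_i$ are distinct, that $\alpha_0$ is unramified along them, and that no $d+1$ of them have a common point. Put
$$g=\prod_{i=1}^N h_i/h_{N+i},\qquad\alpha=\alpha_0+(\chi,\N_{\EE/\KK}g).$$
The valuation $\nu$ is constant on $V$ outside a proper subspace, so $\nu(g)=0$. By (ii) and (iii), $\alpha$ ramifies along every $P_i$, whence $\Delta_\alpha\geq\frac12\sum P_i$.

Let $\mu$ be the common degree of the $P_i$ in a fixed projective embedding of $X$. It bounds their multiplicities at all points and does not depend on $N$. Thus $B=\frac1{d\mu}\sum P_i$ satisfies the hypotheses of Lemma \ref{lem:bounds}(b). By (iv), $\K_X+B$ is big for large $N$, and then $\kappa(\alpha)=d$.
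\end{proof}

\subsection{Factorization of norms}\label{subsec:norms}
Let $\Gamma$ act transitively on a finite set $J$. Fix $o\in J$, with stabilizer $\Gamma_o$, and put $\FF=\MM^{\Gamma_o}$. For each orbit $O$ of $\tau$ on $J$, choose $\sigma_O\in\Gamma$ with $\sigma_O^{-1}o\in O$, and put
$$\tau_O:=\sigma_O\tau^{|O|}\sigma_O^{-1}\in\Gamma_o .$$
The next lemma is a case of the double coset formula.

\begin{lemma}\label{lem:mackey}
For $g\in\EE^\times$ we have
$$\N_{\EE/\KK}g=\prod_Oz_O,\qquad\text{where }z_O:=\N_{\MM^{\tau_O}/\FF}(\sigma_Og).$$
If a character $\psi$ of $\Gamma_o$ satisfies $\psi(\tau_O)=0$, then $(\psi,z_O)=0$ in $\Br(\FF)$.
\end{lemma}

\begin{proof}
The norm of $g$ is the product of the $\sigma g$ over $\sigma\in\Gamma/\langle\tau\rangle$. The cosets $\sigma_O\langle\tau\rangle$ represent the orbits of $\Gamma_o$ on $\Gamma/\langle\tau\rangle$, and their stabilizers are the groups $\langle\tau_O\rangle$. Grouping the factors by orbits gives the formula. If $\psi(\tau_O)=0$, then $\MM^{\tau_O}$ splits $\psi$.
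\end{proof}

\subsection{Optimality of the exponent}
To recognize division algebras we use the index formula of Nakayama and Witt; see \cite[Theorem 5.15]{JW}. Consider a complete discretely valued field with uniformizer $y$ and residue characteristic zero. Let $\gamma$ be an unramified Brauer class, and let $\psi$ be an unramified character of order $m$. The formula says that the index of $\gamma+(\psi,y)$ is $m$ times the index of $\bar\gamma$ over the cyclic extension of the residue field defined by $\bar\psi$.

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Assume (b). Since $n\alpha=0$, the class $r\alpha$ is a multiple of $(m\exp\G)\alpha$. So (a) follows from Lemma \ref{lem:ring}, Lemma \ref{lem:centralizer} and Theorem \ref{thm:inequality}.

Now assume that (b) fails. Then some prime power $q$ divides $n$ and $m\exp\G$ but not $r$. Write $q=q_1q_2$ with $q_1\mid\exp\G$ and $q_2\mid m$. Let $J$ be the set of $\ell$ points on which $\G$ acts, and fix $o\in J$. Since $q_1$ is a power of a prime, there is an element $c\in\G$ of order $q_1$, and $c$ has at least one orbit of length $q_1$. Call such orbits \emph{long} and the others \emph{short}. Let $J'$ be the union of the long orbits.

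\emph{Step 1: the fields.} Put
$$\Gamma=\Cy_n\times(\Cy_m^J\rtimes\G).$$
This group acts on $J$ through $\G$. Let $\chi\colon\Gamma\to\Cy_n$ be the projection, and let $\psi\colon\Gamma_o\to\Cy_m$ be the character given by the $o$-th coordinate of $\Cy_m^J$. The map $(\chi,\psi)\colon\Gamma_o\to\Cy_n\times\Cy_m$ is surjective. Choose $\lambda\in\Cy_m^J$ whose coordinates sum to $-1/q_2$ over each long orbit, and put
$$\tau=(1/q,\lambda,c)\in\Gamma .$$
Then $\tau^{q_1}=(1/q_2,\lambda',1)$, where $\lambda'_i=-1/q_2$ for all $i\in J'$. For a long orbit $O$, the value $\psi(\tau_O)$ is the coordinate of $\lambda'$ at $\sigma_O^{-1}o\in J'$. Hence
\begin{equation}\label{eq:cancel}
(\chi+\psi)(\tau_O)=0\qquad\text{for every long orbit }O.
\end{equation}

By the Riemann existence theorem there is a Galois extension $\LL/\kk(t)$ with group $\Gamma$. Given $d\geq\ell+3$, put
$$\MM=\LL(y_1,\dots,y_{d-\ell-1})(x_i:i\in J).$$
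Let $\Gamma$ fix the $y_k$ and act by $\sigma x_i=x_{\sigma i}$. Put $\KK=\MM^\Gamma$ and $\FF=\MM^{\Gamma_o}$. Then $\FF/\KK$ has monodromy group $\G$. By Galois descent, the $\LL$-span of the $x_i$ has a $\Gamma$-invariant basis, so $\KK\simeq\kk(\PP^d)$.

\emph{Step 2: the algebras.} Let $\EE_0$ be the fixed field of $\tau$ in
$$\LL(y_1,\dots,y_{d-\ell-1})(x_i:i\in J').$$
An element of $\Gamma$ that fixes $\LL^\tau$ lies in $\langle\tau\rangle$, so $\EE_0$ satisfies condition (a) of Proposition \ref{prop:twist}. Condition (b) is clear, and (c) holds because $J'$ is nonempty and $\G$ is transitive. Let $\nu$ be the rank two valuation of $\MM$ composed of the $y_2$-adic valuation and the $y_1$-adic valuation of its residue field. It is $\Gamma$-invariant.

Since $r\chi(\tau)=r/q\neq0$, Proposition \ref{prop:twist} applies to the character $r\chi$ and the class $\alpha_0=r(\chi,y_1)$. It gives $g\in\EE_0^\times$ with $\nu(g)=0$ such that the degree $n$ algebra
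$$\Sigma_1:=(\chi,\ y_1\N_{\EE/\KK}g)$$
satisfies $\kappa(\Sigma_1^{\otimes r})=d$. Using Lemma \ref{lem:mackey}, write $\N_{\EE/\KK}g=z'z''$, where $z'$ and $z''$ are the products of the $z_O$ over the long and the short orbits, respectively. Define
$$\Sigma_2:=(\FF\otimes_\KK\Sigma_1)\otimes_\FF(\psi,\ y_2z').$$
This algebra has degree $nm$ and contains $\Sigma_1$. By \eqref{eq:cancel} and Lemma \ref{lem:mackey}, we have $(\chi+\psi,z')=0$. So the class of $\Sigma_2$ is
\begin{equation}\label{eq:beta}
\beta=(\chi,y_1z'')+(\psi,y_2).
\end{equation}

\emph{Step 3: the Kodaira dimension of $\Sigma_2$.} Let $\MM_0\subseteq\MM$ be generated over $\LL$ by all the variables except $x_o$, and put $\FF_0=\MM_0^{\Gamma_o}$. Then $\FF=\FF_0(x_o)$. If $O$ is short, then $o\notin\sigma_OJ'$, and so $\sigma_Og\in\MM_0$. It follows that $z''\in\FF_0$. The characters $\chi$ and $\psi$ are also defined over $\FF_0$. By \eqref{eq:beta}, $\beta$ comes from $\Br(\FF_0)$, and Lemma \ref{lem:bounds}(c) gives $\kappa(\beta)=-1$.

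\emph{Step 4: the algebras are division algebras.} We have $\nu(z'')=0$. So $(\chi,y_1z'')$ is unramified at $y_2=0$, with reduction $(\chi,y_1\bar z'')$, and $\bar z''$ is a unit at $y_1=0$. Over the cyclic extension defined by $\bar\psi$, the residue of this reduction at $y_1=0$ is the restriction of $\pm\chi$ to $\ker\psi$. This has order $n$. By the index formula, $\beta$ has index at least $nm$ over the $y_2$-adic completion of $\FF$. Thus $\Sigma_2$ is a division algebra, and so is its subalgebra $\Sigma_1$.

\emph{Step 5: regular groups.} If $\G$ is regular, then every orbit is long and $z''=1$. We may then omit the $x_i$, and take $\MM=\LL(y_1,\dots,y_{d-1})$ and $\EE_0=\EE$. For $d\geq3$, Steps 2 and 4 are unchanged. Now $\beta=(\chi,y_1)+(\psi,y_2)$, and Lemma \ref{lem:bounds}(c), applied to $y_1$, gives $\kappa(\beta)=-1$.

For $d=2$ and $\gcd(n,m)=1$, ignore $\nu$ and replace $y_2$ by $y_1$ in the definition of $\Sigma_2$. Then $\beta=(\chi+\psi,y_1)$. Its residue at $y_1=0$ has order $nm$, so $\Sigma_2$ is a division algebra, and again $\kappa(\beta)=-1$.

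There are no other dimensions to consider. Since $n>1$, Tsen's theorem forces $d\geq2$. When $d=2$, period and index agree \cite{dJ}. The period of $\Sigma_2$ divides $\operatorname{lcm}(n,m)$ by the centralizer theorem, so $\gcd(n,m)=1$.
\end{proof}

\subsection{The questions of Grieve and Ingalls}
To reach dimension two with an extension of degree prime to $n$, we use a Frobenius group.

\begin{proof}[Proof of Theorem \ref{thm:questions}]
Part (b) is Theorem \ref{thm:optimal} with $r=1$, $m=n$ and $\G$ trivial. There is no such example with $d=2$, because then $\gcd(n,m)=1$ and Theorem \ref{thm:inequality} applies.

For (a), first let $d=2$. Choose a prime $\ell\geq5$ with $\ell\equiv1\pmod n$. Let $\tau\in(\ZZ/\ell)^\times$ have order $n$, and let $\Gamma=\ZZ/\ell\rtimes\langle\tau\rangle$ act on $J=\ZZ/\ell$ by affine maps, with $o=0$. Let $\chi$ be the character of $\Gamma$ with $\chi(\tau)=1/n$. Since $\Gamma$ has two generators, a curve $C$ of genus two has a connected \'etale Galois cover $\widetilde C$ with group $\Gamma$. Put $C'=\widetilde C/\langle\tau\rangle$ and
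$$\KK=\kk(C)(x),\qquad\FF=\EE=\kk(C')(x),\qquad\MM=\kk(\widetilde C)(x).$$
Thus $[\FF:\KK]=\ell$ is prime to $n$.

Let $f\colon C'\to\PP^1$ be the ratio of two general sections of a line bundle of large degree. Taking the same value at three given points is a condition of codimension two on the pair of sections. The triples of points in a fibre of $C'\to C$ move in a family of dimension one. So $f$ takes no value three times on any fibre. It is also injective on a general fibre. Hence the image $S$ of $C'$ in $X=C\times\PP^1$ is birational to $C'$. Its branches are smooth, since $C'\to C$ is \'etale, so $S$ has multiplicity at most two everywhere.

Put $\Sigma_1=(\chi,\N_{\FF/\KK}(x-f))$. Its residue along $S$ is the restriction of $\pm\chi$ to $\kk(C')$, which has order $n$. The divisor $\K_X+\frac12S$ is numerically the sum of the pullbacks of divisors of degrees $2+\frac12\deg f$ on $C$ and $\frac\ell2-2$ on $\PP^1$. So it is ample, and $\kappa(\Sigma_1)=2$ by Lemma \ref{lem:bounds}(b).

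Every orbit $O\neq\{o\}$ of $\tau$ has length $n$, so $\tau_O=1$. Lemma \ref{lem:mackey} gives
$$\Sigma_2:=\FF\otimes_\KK\Sigma_1\simeq(\chi,x-f).$$
The residue along $x=f$ has order $n$, so $\Sigma_2$ is a division algebra. Lemma \ref{lem:bounds}(c), applied to $x-f$, gives $\kappa(\Sigma_2)=-1$. For $d>2$, apply the same two estimates to the pullbacks of these algebras, with $X\times C^{d-2}$ in place of $X$.
\end{proof}

\subsection{Prescribed algebras and prescribed centres}
We use the following theorem of Fein, Kantor and Schacher \cite[Theorem 1]{FKS}, which depends on the classification of finite simple groups. Every finite transitive permutation group of degree greater than one contains an element of prime power order without fixed points.

\begin{proof}[Proof of Theorem \ref{thm:prescribed}]
(a) Write the given algebra as $(\chi_u,y_1)$, where $\chi_u$ is the Kummer character of $\sqrt[n]{u}$. By Tsen's theorem, $u$ and $y_1$ are algebraically independent over $\kk$. Complete them to a transcendence basis of $\FF$. On passing to a subalgebra, we may assume that $\FF=\kk(u,y_1,\dots,y_{d-1})$. Put
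$$t=u/(u-1)^n,\qquad\KK=\kk(t,y_1,\dots,y_{d-1}).$$
Let $\chi$ be the Kummer character of $\sqrt[n]t$. It restricts to $\chi_u$ on $\FF$.

Let $\LL$ be the normal closure of $\kk(u,\sqrt[n]t)$ over $\kk(t)$, let $\MM=\LL(y_1,\dots,y_{d-1})$, and let $\tau$ generate an inertia group over $t=\infty$. Then $\chi(\tau)\neq0$. The extension $\kk(u)/\kk(t)$ has degree $n$ and is totally ramified at $t=\infty$. So, in the notation of \S\ref{subsec:norms}, $\tau$ has a single orbit $O$, of length $n$, and $\chi(\tau_O)=n\chi(\tau)=0$. Proposition \ref{prop:twist}, with $\EE_0=\EE$, gives $g$ such that $\Sigma_1=(\chi,y_1\N_{\EE/\KK}g)$ is of general type. By Lemma \ref{lem:mackey}, $\FF\otimes_\KK\Sigma_1\simeq(\chi_u,y_1)$.

(b) If $\FF$ is of general type, then so is every class in $\Br(\FF)$, by Lemma \ref{lem:ring}. It remains to show that, when $\FF\neq\KK$, some class of general type is split by $\FF$. Choose an element $c$ of the monodromy group $\G$ that has no fixed points and whose order is a power of a prime $p$. Since $\KK^\times/\KK^{\times p}$ is infinite, $\KK$ has a cyclic extension of degree $p$ that is not contained in the normal closure of $\FF$. Let $\MM$ be the compositum of the two, so that $\Gamma=\Cy_p\times\G$.

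Let $\chi$ be the projection to $\Cy_p$ and put $\tau=(1/p,c)$. Every orbit $O$ of $c$ has length divisible by $p$, so $\chi(\tau_O)=0$. Proposition \ref{prop:twist} gives a class $\alpha=(\chi,\N_{\EE/\KK}g)$ of general type, and $\alpha_\FF=0$ by Lemma \ref{lem:mackey}.
\end{proof}

\section{Transcendental extensions of centres and subadditivity}\label{sec:iitaka}

Until the proof of Theorem \ref{thm:iitaka}, we assume that $\KK$ is algebraically closed in $\FF$ and that $s=\trdeg_\KK\FF$ is positive. We shall obtain elements of $R(\alpha_\FF)$ by multiplying forms on $\KK$ by suitable relative forms.

\subsection{Bounded relative forms}
Put $\Omega(\FF/\KK)_j:=(\bigwedge^s\Omega_{\FF/\KK})^{\otimes j}$, so that $\Omega(\FF)_j=\Omega(\KK)_j\otimes_\KK\Omega(\FF/\KK)_j$. For $j\geq1$, $\eta\in\Omega(\FF/\KK)_j$ and a place $w$ of $\FF$, choose $0\neq\theta\in\Omega(\KK)_j$ and define $b_w(\eta)$ by
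\begin{equation}\label{eq:weight}
a_w(\theta\eta)=\begin{cases}e(w/v)\,a_v(\theta)+b_w(\eta)&\text{if $w$ lies over $v$,}\\ b_w(\eta)&\text{if $w$ is horizontal.}\end{cases}
\end{equation}
This does not depend on $\theta$. Up to normalization, it is the weight function of Musta\c{t}\u{a} and Nicaise \cite{MN}. For $h\in\FF^\times$ we have $b_w(h\eta)=b_w(\eta)+w(h)/j$. The value of $b_w$ on a sum is at least the minimum of its values on the summands. Its value on a product is the average of its values on the factors, weighted by their degrees.

\begin{defn}
The form $\eta$ is \emph{bounded} if $b_w(\eta)\geq0$ at all vertical places and $b_w(\eta)\geq1$ at all horizontal places.
\end{defn}

The horizontal condition says that $\eta$ is regular on a smooth projective model of $\FF$ over $\KK$. Let $\KK_1/\KK$ be finite, let $\FF_1=\FF\otimes_\KK\KK_1$, and let $w_1$ be a place of $\FF_1$ over $w$. By \eqref{eq:RH},
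\begin{equation}\label{eq:basechange}
b_{w_1}(\eta)=e(w_1/w)\,b_w(\eta).
\end{equation}
Since $e(w_1/w)=1$ for horizontal $w$, a form is bounded over $\KK$ if and only if it is bounded over $\KK_1$.

\subsection{Existence of bounded forms}
We use three known results. In each of them, $Y\to X$ is a surjective morphism of projective varieties with geometrically integral generic fibre.

\emph{Toroidal reduction} \cite[Theorem 2.1]{AK}. After birational modifications, $Y\to X$ is a toroidal morphism between smooth projective varieties with simple normal crossing boundaries.

\emph{Weak semistable reduction} \cite[Theorem 0.3, Lemmas 6.1 and 6.2]{AK}. After an alteration of the base and a modification of the main component of the pullback, $Y\to X$ is weakly semistable. This means that it is toroidal and flat, with reduced fibres and smooth base, and that the boundary of $Y$ is the preimage of that of $X$. In this case $Y$ has canonical Gorenstein singularities, and the morphism is smooth away from the boundary. Weak semistability is preserved by a dominant base change $X_1\to X$, if $X_1$ is smooth and the preimage of the boundary has simple normal crossings.

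\emph{Kawamata's theorem} \cite[Theorem 1.1]{Ka}. The \emph{variation} $\operatorname{Var}$ of $Y\to X$ is the least transcendence degree of an algebraically closed subfield of $\overline{\kk(X)}$ over which the geometric generic fibre is birationally defined. If $X$ and $Y$ are smooth and this fibre has a good minimal model, then
$$\kappa(Y,\K_{Y/X})\geq\kappa(\kk(Y)/\kk(X))+\operatorname{Var}.$$

\begin{proposition}\label{prop:forms}
Assume that the geometric generic fibre of $\FF/\KK$ has a good minimal model. Let $S$ be a finite set of places of $\KK$. Then there are $\delta>0$ and a graded $\kk$-subalgebra $\mathcal A\neq\kk$ of $\kk\oplus\bigoplus_{j\geq1}\Omega(\FF/\KK)_j$ with the following properties.
\begin{enumerate}
\item The homogeneous elements of positive degree in $\mathcal A$ are bounded.
\item They satisfy $b_w\geq\delta$ whenever $w$ lies over some $v\in S$ and $\kk(v)$ is not algebraically closed in $\kk(w)$.
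\item Among the ratios of $\mathcal A$ there are $\kappa(\FF/\KK)$ that are algebraically independent over $\KK$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call the places $w$ that occur in (b) \emph{bad}.

\emph{Step 1: a family of maximal variation.} Choose a finitely generated subfield $\LL\subseteq\overline\KK$, of least transcendence degree, over which the geometric generic fibre is birationally defined. After a finite extension of $\LL$, the resulting $\LL$-variety is birational to the generic fibre of a weakly semistable morphism $W\to T$, where $\kk(T)=\LL$. By minimality, this family has variation $\dim T$. Its geometric generic fibre has a good minimal model, as one sees by spreading out and specializing the model over $\overline\KK$. Choose a finite Galois extension $\KK_1/\KK$ containing $\LL$ such that $\FF_1=\FF\otimes_\KK\KK_1$ is the fraction field of $\kk(W)\otimes_\LL\KK_1$.

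Let $\mathcal R=\bigoplus_j\HH^0(W,j\K_{W/T})$, and let $\II$ be its field of ratios. As $W$ has canonical singularities, Kawamata's theorem, applied to a resolution, shows that $\mathcal R\neq\kk$ and
$$\trdeg\II\geq\kappa(\FF/\KK)+\trdeg\LL .$$
Restriction to the generic fibre gives $\trdeg_\LL\LL\II\leq\kappa(\FF/\KK)$. Consequently
\begin{equation}\label{eq:iitakafield}
\trdeg_\LL\LL\II=\kappa(\FF/\KK),\qquad\text{and $\LL\II$ is algebraic over $\II$.}
\end{equation}
We regard the elements of $\mathcal R$ as relative forms for $\FF_1/\KK_1$.

\emph{Step 2: the elements of $\mathcal R_j$ are bounded, for $j\geq1$.} They are regular on the generic fibre, so we need only consider a place $w_1$ over a place $v_1$ of $\KK_1$. Choose a smooth projective model $X_1$ of $\KK_1$ with a morphism to $T$, such that $v_1$ is a prime divisor $P$ on $X_1$ and the preimage of the boundary of $T$ has simple normal crossings. Then $W_1=W\times_TX_1$ is weakly semistable over $X_1$, and $\K_{W_1/X_1}$ is the pullback of $\K_{W/T}$.

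Work over the local ring of $P$, and let $W_P$ be the special fibre. Either $W_P$ is the reduced toroidal boundary, or the morphism is smooth. In both cases $(W_1,W_P)$ is log canonical. Let $\theta$ be a local generator of $j(\K_{X_1}+P)$, so that $a_{v_1}(\theta)=0$. If $\eta$ is a section of $j\K_{W_1/X_1}$, then $\theta\eta$ is a section of $j(\K_{W_1}+W_P)$. By \eqref{eq:discrepancy},
\begin{equation}\label{eq:lc}
b_{w_1}(\eta)\geq A_{W_1,W_P}(w_1)\geq0 .
\end{equation}

\emph{Step 3: places that are trivial on $\LL$.} Suppose that $v_1$ is trivial on $\LL$. Then $W_P$ is smooth and geometrically integral over $\kk(v_1)$. Let $w_1^\circ$ be the place that it defines. Every other place $w_1$ over $v_1$ has $A_{W_1,W_P}(w_1)\geq1$.

We claim that $w_1^\circ$ does not lie over a bad place. Take a nonzero $\eta\in\Omega(\FF/\KK)_j$, with $j\geq1$, that is regular on the generic fibre. Consider the function
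$$w_1\longmapsto b_{w_1}(\eta)/e(w_1/v_1)$$
on the places over $v_1$. It is invariant under the decomposition group $\Gamma_1\subseteq\Gal(\KK_1/\KK)$ of $v_1$. Multiplying $\eta$ by an element of $\KK_1^\times$ changes it by an additive constant. After such a multiplication, $\eta$ is a section of $j\K_{W_1/X_1}$ that does not vanish identically on $W_P$. The function is then zero at $w_1^\circ$ and, by \eqref{eq:lc}, positive elsewhere. So it attains its minimum only at $w_1^\circ$, and $\Gamma_1$ fixes $w_1^\circ$.

Let $w$ and $v$ be the places of $\FF$ and $\KK$ below $w_1^\circ$. An element of $\kk(w)$ that is algebraic over $\kk(v)$ lies in $\kk(v_1)$, because $W_P$ is geometrically integral. It is fixed by $\Gamma_1$, so it lies in $\kk(v)$. This proves the claim. Thus, if $w_1$ lies over both $v_1$ and a bad place, then $b_{w_1}\geq1$ on $\mathcal R_j$ for all $j\geq1$.

\emph{Step 4: places that are nontrivial on $\LL$.} Only finitely many places $v_1$ of $\KK_1$ lie over $S$. By weak approximation there is $u\in\LL^\times$ with $v_1(u)>0$ for each of them that is nontrivial on $\LL$. By \eqref{eq:iitakafield}, $u$ is algebraic over $\II$. So there is a relation
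$$\zeta_0+\zeta_1u+\dots+\zeta_ku^k=0$$
with $\zeta_0\neq0$ and all $\zeta_i\in\mathcal R_{j_0}$, for some $j_0\geq1$. The $\zeta_i$ are bounded. Hence $b_{w_1}(\zeta_0)\geq1/j_0$ for all $w_1$ over these places $v_1$.

\emph{Step 5: descent.} By \eqref{eq:iitakafield}, there is $j_1\geq1$ such that $\mathcal R_{j_1}\neq0$ and its ratios include $\kappa(\FF/\KK)$ elements that are algebraically independent over $\LL$, and hence over $\KK_1$. Let $\mathcal A_1$ be spanned by $\kk$ and the bounded forms for $\FF_1/\KK_1$ that satisfy $b_{w_1}\geq1/(j_0+j_1)$ at all places over bad places. It is a graded $\kk$-algebra, stable under $\Gal(\KK_1/\KK)$. By Steps 2, 3 and 4, it contains $\zeta_0\mathcal R_{j_1}$.

Let $\mathcal A$ be its subring of invariants. Since $\mathcal A_1$ is integral over $\mathcal A$, the field generated by $\KK$ and $\mathcal A$ has transcendence degree at least $\kappa(\FF/\KK)+1$ over $\KK$. This gives $\mathcal A\neq\kk$ and (c). By \eqref{eq:basechange}, properties (a) and (b) hold with $1/\delta=(j_0+j_1)[\KK_1:\KK]$.
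\end{proof}

\subsection{A uniform bound for the loss of ramification}
The kernels of the maps $\res_{w/v}$ need not have a common exponent. We show that they do at the places where some bounded form has small weight. The proof detects monomial valuations by logarithmic forms, an idea that also appears in \cite{Te}.

\begin{proposition}\label{prop:uniform}
There is a positive integer $\epsilon$, depending only on $\FF/\KK$, with the following property. If $w$ lies over $v$ and $b_w(\eta)<1$ for some bounded form $\eta$, then $\epsilon$ annihilates the kernel of $\res_{w/v}$.
\end{proposition}

\begin{proof}
Let $f\colon(Y,B_Y)\to(X,B_X)$ be a toroidal reduction of $\FF/\KK$. Then $f^{-1}(B_X)\subseteq B_Y$, and the sheaf $\Omega_Y^1(\log B_Y)/f^*\Omega_X^1(\log B_X)$ is locally free of rank $s$. It is locally generated by logarithmic differentials of rational functions. So $Y$ is covered by finitely many open sets $U$, each equipped with $g_1,\dots,g_s\in\FF^\times$ and a generator $\theta_U$ of $\K_X+B_X$ near $f(U)$, such that $\theta_U\eta_U$ generates $\K_Y+B_Y$ on $U$. Here
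$$\eta_U:=\dlog g_1\wedge\dots\wedge\dlog g_s\in\Omega(\FF/\KK)_1 .$$
Each extension $\FF/\KK(g_1,\dots,g_s)$ is finite. Let $N$ be the largest of their degrees, and put $\epsilon=N!$.

Let $w$ and $\eta$ be as in the statement, with $\eta$ of degree $j$. Choose $U$ containing the generic point of the centre of $w$, and write $\eta=h\eta_U^j$. We claim that $h$ is regular on $U$. Let $Q$ be a prime divisor of $U$. Then $a_Q(\theta_U\eta_U)$ equals $0$ if $Q\subseteq B_Y$ and $1$ otherwise. If $Q$ is horizontal, this gives $b_Q(\eta_U)\leq1$. If $Q$ lies over a place $v'$, then $a_{v'}(\theta_U)\geq0$, and $a_{v'}(\theta_U)\geq1$ when $Q\not\subseteq B_Y$. By \eqref{eq:weight}, $b_Q(\eta_U)\leq0$. As $\eta$ is bounded, $b_Q(\eta)\geq b_Q(\eta_U)$ in all cases, which proves the claim. It follows that $b_w(\eta_U)\leq b_w(\eta)<1$.

Choose a uniformizer $t_1$ for $v$, and units $t_2,\dots,t_d$ whose residues form a transcendence basis of $\kk(v)$. The form $\theta=\dlog t_1\wedge\dots\wedge\dlog t_d$ has $a_v(\theta)=0$. A wedge product of logarithmic differentials has at most a simple pole at any place. So $b_w(\eta_U)=a_w(\theta\eta_U)$ is a nonnegative integer, and it must be zero.

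Let $\Lambda\subseteq\FF^\times$ be the free abelian group on $t_1,g_1,\dots,g_s$, and let $h_1,\dots,h_s$ be a basis of the kernel of $w$ on $\Lambda$. The form $\theta\wedge\dlog h_1\wedge\dots\wedge\dlog h_s$ is a nonzero integer multiple of $\theta\eta_U$, so it has a simple pole at $w$. Therefore its residue
$$e(w/v)\,\dlog\bar t_2\wedge\dots\wedge\dlog\bar t_d\wedge\dlog\bar h_1\wedge\dots\wedge\dlog\bar h_s$$
is nonzero. Hence $\bar h_1,\dots,\bar h_s$ are algebraically independent over $\kk(v)$.

Every element of $\KK[g_1,\dots,g_s]$ is a linear combination of distinct elements of $\Lambda$ whose coefficients are units at $v$. By the independence just proved, its terms of least value cannot cancel. So the residue field of $w$ on $\KK(g_1,\dots,g_s)$ is the purely transcendental extension $\kk(v)(\bar h_1,\dots,\bar h_s)$. The field $\kk(w)$ has degree at most $N$ over it. Thus the algebraic closure of $\kk(v)$ in $\kk(w)$ has degree at most $N$, and every character in the kernel of $\res_{w/v}$ has order at most $N$.
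\end{proof}

\subsection{Subadditivity}
We now combine the two propositions.

\begin{proposition}\label{prop:subadditivity}
Assume that the geometric generic fibre of $\FF/\KK$ has a good minimal model. Let $\alpha\in\Br(\KK)$, and let $\epsilon$ be as in Proposition \ref{prop:uniform}.
\begin{enumerate}
\item If $\kappa(\epsilon\alpha)\geq0$, then $\kappa(\alpha_\FF)\geq\kappa(\epsilon\alpha)+\kappa(\FF/\KK)$.
\item If $\kappa(\KK)\geq0$, then $\kappa(\alpha_\FF)\geq\kappa(\alpha)+\kappa(\FF/\KK)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $\mathcal A$ from Proposition \ref{prop:forms}, with $S$ empty. Let $j$ be sufficiently divisible, and take nonzero $\theta\in R(\epsilon\alpha)_j$ and $\eta\in\mathcal A_j$. If $b_w(\eta)\geq1$, then $a_w(\theta\eta)\geq1$ by \eqref{eq:weight}. Otherwise $w$ lies over a place $v$, and Proposition \ref{prop:uniform} and Lemma \ref{lem:local} give
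$$a_w(\theta\eta)\geq e(w/v)/e_v(\epsilon\alpha)\geq1/e_w(\alpha_\FF).$$
Thus $\theta\eta\in R(\alpha_\FF)$. The ratios of the forms $\theta$ lie in $\KK$ and generate a field of transcendence degree $\kappa(\epsilon\alpha)$. Those of the forms $\eta$ include $\kappa(\FF/\KK)$ elements that are algebraically independent over $\KK$. Lemma \ref{lem:ring} gives (a).

(b) Let $X$ be a smooth projective model of $\KK$, let $D$ be the reduced support of $\Delta_\alpha$, and let $S$ be its set of components. Take $\delta$ and $\mathcal A$ from Proposition \ref{prop:forms}. Choose a rational number $0<\rho\leq\min(\delta,\frac12)$ such that $\rho D$ has multiplicity at most one everywhere. We have $\K_X+\rho D=\rho(\K_X+D)+(1-\rho)\K_X$ and $\kappa(X)\geq0$. By Lemma \ref{lem:bounds}(a),
$$\kappa(X,\K_X+\rho D)\geq\kappa(X,\K_X+D)\geq\kappa(\alpha)\geq0 .$$

As in (a), it now suffices to show that $\theta\eta\in R(\alpha_\FF)$ for $\theta\in\HH^0(X,j(\K_X+\rho D))$ and $\eta\in\mathcal A_j$. The required inequality holds at horizontal places. It holds over places $v\notin S$ as well, since there $a_v(\theta)\geq1$ by Lemma \ref{lem:bounds}(b). If $w$ lies over $v\in S$, then
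$$a_w(\theta\eta)\geq e(w/v)(1-\rho)+b_w(\eta).$$
This is at least $1$ if $e(w/v)\geq2$. It is also at least $1$ if $\kk(v)$ is not algebraically closed in $\kk(w)$, since then $b_w(\eta)\geq\delta\geq\rho$. In the remaining case $e(w/v)=1$ and $\res_{w/v}$ is injective. By \eqref{eq:residue}, $\alpha_\FF$ then ramifies at $w$, and $a_w(\theta\eta)\geq\frac12\geq1/e_w(\alpha_\FF)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iitaka}]
We no longer assume that $\KK=\KK'$. If $\FF=\KK'$, take $\epsilon=1$ and apply Theorem \ref{thm:inequality}. Otherwise take $\epsilon=1$ if $\kappa(\KK')\geq0$, and take the integer of Proposition \ref{prop:uniform} for $\FF/\KK'$ if not. By Proposition \ref{prop:finite}, $\kappa(\epsilon m\alpha_{\KK'})\geq\kappa(r\alpha)\geq0$. Apply Proposition \ref{prop:subadditivity} to $\FF/\KK'$ and the class $m\alpha_{\KK'}$. Together with $m$-effectivity, it gives
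$$\kappa(\beta)\geq\kappa(m\alpha_\FF)\geq\kappa(\epsilon m\alpha_{\KK'})+\kappa(\FF/\KK)\geq\kappa(r\alpha)+\kappa(\FF/\KK),$$
as required.
\end{proof}

Our last example shows that one cannot always take $\epsilon=1$.

\begin{example}\label{ex:uniruled}
Let $\KK=\kk(\PP^2)$, let $f_0,f_1,f_2$ be general quadratic forms on $\PP^2$, and let $\Sigma_1$ be the quaternion algebra $(f_1/f_0,f_2/f_0)$. It ramifies along the three conics $f_i=0$, so $\kappa(\Sigma_1)\geq0$ by Lemma \ref{lem:bounds}(b). It is split by the function field of
$$V=\{f_0y_0^2=f_1y_1^2+f_2y_2^2\}\subseteq\PP^2\times\PP^2 .$$
Let $h(y_0,y_1,y_2)$ be a general quartic form, and put $\FF=\kk(V)\big(\sqrt{h/y_0^4}\big)$. Over $\KK$, this is the function field of a double cover of a conic branched at eight points. So $\KK'=\KK$ and $\kappa(\FF/\KK)=1$. The second projection exhibits $\FF$ as the function field of a conic bundle over a double plane, so $\kappa(\FF)=-1$. The embedding of $\Sigma_1$ in $\Sigma_2=\FF\otimes_\KK\Sigma_1\simeq\FF^{2\times2}$ is $1$-effective and $\G$ is trivial, but $\kappa(\Sigma_2)=-1$.
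\end{example}

\end{document}
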